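\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

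\title{A short proof of the duality of moduli\\ in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
Jones and Lahti showed that, in a complete metric space with a doubling measure and a
$1$-Poincar\'e inequality, the modulus of the curves joining two sets is dual to the
modulus of the surfaces separating them. We give a short proof of their theorem, for the
same general sets and with a constant independent of the exponent. The upper bound is
obtained by averaging the perimeter measure over balls of one fixed radius and applying
Fubini's theorem. We also derive the resulting criterion for quasiconformality in Ahlfors
regular spaces.
}

\section{Introduction}

A homeomorphism between metric spaces is quasiconformal if it distorts the shape of
infinitesimal balls by a bounded amount. Since the work of Heinonen and Koskela \cite{HK},
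the main tool for studying such mappings has been the modulus of curve families.
Quasiconformal mappings also quasi-preserve the modulus of suitable families of surfaces.
This was shown by Kelly \cite{Kelly} in $\R^n$, and by Jones, Lahti and Shanmugalingam
\cite{JLS} in metric spaces.

The two kinds of moduli are linked by a duality relation. Let $\Gamma$ be the family of
curves joining two sets $E$ and $F$ in a bounded open set $\Om$, and let $\cL$ be the family
of surfaces, in the sense of perimeter measures, that separate $E$ from $F$ in $\Om$.
The purpose of this paper is to give a simple proof of the following theorem of Jones and
Lahti \cite{JL}. Its exact form, in which $E$ and $F$ need not be closed or lie inside $\Om$,
is Theorem \ref{thm:main}.

\begin{theorem}\label{thm:duality}
Let $X$ be a complete metric space with a doubling measure and a $1$-Poincar\'e
inequality. Let $1<p<\infty$ and $q=p/(p-1)$. Then
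\[
1\le \Mod_q(\cL)^{1/q}\Mod_p(\Gamma)^{1/p}\le C,
\]
where $C$ depends only on the doubling and Poincar\'e constants.
\end{theorem}

In $\R^n$ the product equals $1$, by results of Gehring \cite{G} and Ziemer \cite{Z}; see
\cite{AO} for weighted versions. Lohvansuu and Rajala \cite{LR} proved a metric space
version for continua $E,F$ and surfaces carrying the codimension one Hausdorff measure,
also with a constant independent of $p$. The sharp lower bound for Hausdorff measures was
found by Eriksson-Bique and Poggi-Corradini \cite{EP}. As in \cite{JL}, duality has the
following consequence; see Theorem \ref{thm:qc in text} for the details.

\begin{theorem}\label{thm:qc}
Let $X$ and $Y$ be complete Ahlfors $p$-regular spaces, $1<p<\infty$, each with a
$1$-Poincar\'e inequality, and let $q=p/(p-1)$. A homeomorphism $f\colon X\to Y$ is
quasiconformal if, for some $C_0>0$, all families $\cL$ of surfaces in $X$ satisfy
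$\Mod_q(f\cL)\le C_0\Mod_q(\cL)$.
\end{theorem}

The harder half of Theorem \ref{thm:duality} is the upper bound. In \cite{LR} and \cite{JL}
one fixes a curve and builds a test function for the surfaces from a Whitney covering of
it. This function is inserted into the variational inequality for an extremal function,
and the result is estimated with the Hardy--Littlewood maximal operator.
Lohvansuu \cite{L}, working in solid tori, exchanged the roles of curves and surfaces, and
pointed out that this also reproves the result of \cite{LR}. His argument is the closest
to ours. It uses a minimizer for the capacity, the maximal operator and Fuglede's lemma.

Our argument needs no covering, extremal function or maximal operator. Let $T_R$ be the
operator of averaging over balls of radius $R$. The Hahn--Banach theorem provides a unit
vector $b\in L^q$ whose pairing with every admissible function for a given curve family is
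at least $\Mod_p^{1/p}$ of that family. If $\nu$ is a separating surface and $R$ is small,
then a fixed multiple of $T_R^*\nu$ is such an admissible function. The identity
\[
\int_X b\;T_R^*\nu\,d\mu=\int_X T_Rb\,d\nu
\]
then says that a multiple of $T_Rb$ is admissible for the surfaces.

The lower bound is simplified as well. The proof in \cite{JL} passes through capacitary
potentials, regularization of superminimizers, and their fine continuity. We instead add
one small correction term to an arbitrary test function. In the whole proof, fine potential
theory enters only once, through the Choquet property \cite{BBL}, which lets us replace $E$
and $F$ by compact sets. Two corollaries of that property serve this purpose in \cite{JL}.

Several of the ingredients are borrowed. Locating two neighboring balls in which a set has
density on opposite sides of $1/2$, and applying the isoperimetric inequality there, is taken
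from \cite{LR,JL}. A related bound for crossing curves in terms of perimeter is proved in
\cite{HMM}. Convex separation is a standard tool for moduli; see \cite{ADS}, and \cite{ACFP}
for Fulkerson's blocking duality on graphs. The correction term adapts the usual way of
exploiting quasicontinuity, as in \cite{KS,BBS}, and the coarea argument for the lower bound
is classical \cite{G,Z}.

\section{Notation and definitions}

We work in a metric space $(X,d)$ having more than one point, with a Radon measure $\mu$.
Balls $B=B(x,r)$ are open, and $aB:=B(x,ar)$. We write $\inte U$ for the interior of $U$ and
$\ext U$ for the interior of $X\setminus U$, and we let $\dist(x,\emptyset)=\infty$.
The norm of $L^s(X,\mu)$ is $\Vert\cdot\Vert_s$. All curves are rectifiable, defined on compact
intervals and parametrized by arc length; $|\gamma|$ is the image of $\gamma$.

\begin{defn}
The measure $\mu$ is \emph{doubling} if $0<\mu(2B)\le C_d\,\mu(B)<\infty$ for all balls $B$.
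It is \emph{Ahlfors $p$-regular} if $\mu(B(x,r))$ is uniformly comparable to $r^p$ for
$0<r<\diam X$.
\end{defn}

\begin{defn}
A Borel function $\rho\colon X\to[0,\infty]$ is \emph{admissible} for a family $\cM$ of Borel
measures if $\int\rho\,d\nu\ge1$ for each $\nu\in\cM$. For $1<s<\infty$, the \emph{modulus}
$\Mod_s(\cM)$ is the infimum of $\Vert\rho\Vert_s^s$ over such $\rho$. A curve is identified
with its arc length measure.
\end{defn}

The modulus is monotone and countably subadditive in $\cM$, see \cite{F}.

\begin{defn}
Let $\Om\subset X$ be open. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ in
$\Om$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for each nonconstant curve $\gamma$ in $\Om$ with
endpoints $x,y$. The space $N^{1,p}(\Om)$ consists of the everywhere defined functions
$u\in L^p(\Om)$ that have an upper gradient in $L^p(\Om)$. Its seminorm is
$\Vert u\Vert_{L^p(\Om)}+\Vert g_u\Vert_{L^p(\Om)}$, where $g_u$ is the minimal $p$-weak upper
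gradient, see \cite[Chapter 2]{BB}. We say that $X$ supports a \emph{$1$-Poincar\'e inequality} if
there are $C_P,\lambda\ge1$ such that
\[
\int_B|u-u_B|\,d\mu\le C_P\,r\int_{\lambda B}g\,d\mu
\]
for all balls $B=B(x,r)$ and all locally integrable $u$ with upper gradient $g$.
Here $u_B$ is the mean of $u$ over $B$.
\end{defn}

\begin{defn}
The \emph{capacity} $\capa_p(A)$ is the infimum of $\Vert w\Vert_{N^{1,p}(X)}$ over all $w$ with
$w\ge1$ on $A$. For $A\subset W$, the \emph{relative capacity} $\rcapa_p(A,W)$ is the infimum
of $\Vert g_w\Vert_p^p$ over those $w$ that in addition vanish outside $W$. A set $E$ is
\emph{thin} at $x$ if
\[
\int_0^1\left(\frac{\rcapa_p(E\cap B(x,t),B(x,2t))}{\rcapa_p(B(x,t),B(x,2t))}\right)^{1/(p-1)}
\frac{dt}{t}<\infty,
\]
with $0/0$ read as $1$. The set of points at which $E$ is not thin is denoted by $b_pE$.
\end{defn}

Directly from the definition, $b_pE\subset\overline E$.

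\begin{defn}
The \emph{perimeter} of a measurable set $U$ in an open set $W$ is
\[
P(U,W):=\inf\liminf_{n\to\infty}\int_W g_{u_n}\,d\mu,
\]
where $(u_n)$ ranges over the sequences of locally Lipschitz functions that converge to
$\chi_U$ in $L^1_{\mathrm{loc}}(W)$. By outer regularity, $P(U,\cdot)$ extends to a Borel
measure, possibly infinite; see \cite{M}.
\end{defn}

\begin{defn}
For a homeomorphism $f\colon X\to Y$, let $L_f(x,r)$ be the supremum of $d_Y(f(x),f(y))$ over
$d(x,y)\le r$, and let $l_f(x,r)$ be its infimum over $d(x,y)\ge r$. We call $f$
\emph{quasiconformal} if $\limsup_{r\to0}L_f(x,r)/l_f(x,r)$ is bounded uniformly in $x$.
\end{defn}

\begin{defn}
The space $X$ is \emph{linearly locally connected} with constant $C_0$ if, for all $x$ and
$t>0$, any two points of $B(x,t)$ lie in a continuum in $B(x,C_0t)$, and any two points of
$X\setminus B(x,t)$ lie in a continuum in $X\setminus B(x,t/C_0)$.
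\end{defn}

\noindent{\bf Standing assumptions:} From here on $1<p<\infty$ and $q=p/(p-1)$, the space $X$ is
complete and supports a $1$-Poincar\'e inequality, and $\mu$ is doubling. In particular,
closed bounded sets are compact. Unless stated otherwise, $C$ is a positive constant
depending only on $C_d$, $C_P$ and $\lambda$, and it may change from line to line.

\section{Background results}

We begin with the results that we quote. The first is the relative isoperimetric inequality,
which is the Poincar\'e inequality for characteristic functions; see \cite{M} or
\cite[Theorem 3.3]{KL}.

\begin{theorem}\label{thm:isop}
For every measurable set $U$ and every ball $B=B(x,r)$,
\[
\min\{\mu(B\cap U),\mu(B\setminus U)\}\le C\,r\,P(U,\lambda B).
\]
\end{theorem}

Next come four standard facts about curves and Sobolev functions.

\begin{theorem}\label{thm:sobolev}
Let $\Om\subset X$ be bounded and open.
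\begin{enumerate}
\item[\rm(a)] If $\capa_p(N)=0$, then the nonconstant curves meeting $N$ have zero $p$-modulus.
\item[\rm(b)] If $\rho\in L^p(X)$ is admissible for the curves joining two disjoint sets $E$ and $F$ in
$\Om$, then $\rho$ is an upper gradient of some $u\in N^{1,p}(\Om)$ with $0\le u\le1$, $u=1$ on
$E\cap\Om$ and $u=0$ on $F\cap\Om$.
\item[\rm(c)] If $u\in N^{1,p}(\Om)$ and $\eps>0$, then there is an open set $G$ with
$\capa_p(G)<\eps$ such that $u|_{\Om\setminus G}$ is continuous.
\item[\rm(d)] If $v\in N^{1,p}(\Om)$ and $\sigma\ge0$ is a Borel function, then
\[
\int_\R\int_\Om\sigma\,dP(\{v>t\},\cdot)\,dt\le\int_\Om\sigma g_v\,d\mu.
\]
\end{enumerate}
\end{theorem}

Part (a) is \cite[Proposition 1.48]{BB}. In (b) one takes
$u(x)=\min\{1,\inf_\gamma\int_\gamma\rho\,ds\}$, with $\gamma$ running from $F$ to $x$ in $\Om$;
see \cite[Proposition 2.17]{HK}, and \cite[Theorem 1.11]{JJRRS} for measurability.
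Part (c) is quasicontinuity \cite{BBS}. Part (d) is the coarea formula \cite[Remark 4.3]{M},
together with the fact that the variation measure of $v$ is at most $g_v\,d\mu$, which holds by
the density of locally Lipschitz functions \cite[Theorem 5.47]{BB}.

The Choquet property \cite[Theorem 1.2]{BBL} reads as follows.

\begin{theorem}\label{thm:choquet}
For each $E\subset X$ and $\eps>0$, some open set $G\supset X\setminus b_pE$ satisfies
$\capa_p(E\cap G)<\eps$.
\end{theorem}

We also need two lemmas that rely only on convexity. The first goes back to
Ziemer \cite{Z2}; we include its short proof.

\begin{lemma}\label{lem:increasing}
If $1<s<\infty$ and $\cM_1\subset\cM_2\subset\cdots$, then
$\Mod_s(\bigcup_j\cM_j)=\lim_j\Mod_s(\cM_j)$.
\end{lemma}

\begin{proof}
Only ``$\le$'' needs proof, and we may assume that the limit is a finite number $m^s$. Given
$\eps>0$, choose $\rho_j$ admissible for $\cM_j$ with $\Vert\rho_j\Vert_s\le m+\eps$. These properties
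survive if $\rho_j$ is replaced by a convex combination of the $\rho_k$, $k\ge j$. By
reflexivity and Mazur's lemma we can therefore arrange that
$\sum_j\Vert\rho_{j+1}-\rho_j\Vert_s<\eps$. Then $\sup_j\rho_j$ is admissible for the union and has
norm at most $m+2\eps$.
\end{proof}

\begin{lemma}\label{lem:HB}
Suppose $m:=\Mod_p(\cM)^{1/p}$ is positive and finite. Then there is a Borel function
$b\ge0$ with $\Vert b\Vert_q=1$ such that $\int_Xb\rho\,d\mu\ge m$ for every admissible
$\rho\in L^p(X)$.
\end{lemma}

\begin{proof}
The admissible functions in $L^p(X)$ form a nonempty convex set that misses the open ball
of radius $m$ about $0$. The Hahn--Banach theorem gives $b$ with $\Vert b\Vert_q=1$ such that
$\int bh\,d\mu\le\int b\rho\,d\mu$ whenever $\Vert h\Vert_p<m$ and $\rho\in L^p(X)$ is admissible.
Take the supremum over $h$, and then replace $b$ by $|b|$.
\end{proof}

For $R>0$, a Borel function $b\ge0$ and a $\sigma$-finite Borel measure $\nu$, put
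\[
T_Rb(y):=\frac1{\mu(B(y,R))}\int_{B(y,R)}b\,d\mu,\qquad
T_R^*\nu(x):=\int_{B(x,R)}\frac{d\nu(y)}{\mu(B(y,R))}.
\]
By Fubini's theorem these are Borel functions and
\begin{equation}\label{eq:adjoint}
\int_Xb\;T_R^*\nu\,d\mu=\int_XT_Rb\,d\nu.
\end{equation}
If $y\in B(x,R)$, then $\mu(B(x,R))\le C_d\,\mu(B(y,R))$. Hence $T_R^*\mu\le C_d$, and so Jensen's
inequality and \eqref{eq:adjoint} give
\begin{equation}\label{eq:bounded}
\Vert T_Rb\Vert_q^q\le\int_XT_R(b^q)\,d\mu=\int_Xb^q\;T_R^*\mu\,d\mu\le C_d\Vert b\Vert_q^q.
\end{equation}

The remaining facts are needed only in Section \ref{sec:qc}. They are Theorem 5.7, Lemma 3.14 and
Theorem 3.13 of \cite{HK}, and they apply because $X$ is quasiconvex \cite[Theorem 4.32]{BB}.

\begin{theorem}\label{thm:HK}
Let $C_0\ge1$.
\begin{enumerate}
\item[\rm(a)] Suppose $\mu(B(x,r))\ge r^p/C_0$ for all $x$ and $0<r<\diam X$. If $E,F$ are disjoint
continua with $\dist(E,F)\le\min\{\diam E,\diam F\}$, then the curves joining them have
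$p$-modulus at least $c_0=c_0(C_0,p,X)>0$.
\item[\rm(b)] Suppose $\mu(B(x,r))\le C_0r^p$ for all $x$ and $r>0$. If $0<2s<t$, then the curves joining
$B(x,s)$ to $X\setminus B(x,t)$ have $p$-modulus at most $C(C_0,p)(\log(t/s))^{1-p}$.
\item[\rm(c)] If $\mu$ is Ahlfors $p$-regular, then $X$ is linearly locally connected.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:duality}}

In this section $\Om\subset X$ is nonempty, open and bounded, and $E,F\subset X$ are any sets
with $\overline E\cap\overline F=\emptyset$.

\begin{defn}
Let $\Gamma=\Gamma(E,F;\Om)$ be the family of curves in $\Om$ with one endpoint in $E$ and the
other in $F$. Let $\cL^*(E,F;\Om)$ be the family of measures $P(U,\Om\cap\cdot)$, where $U$ is
measurable and
\[
E\cap\Om\subset\inte U,\qquad F\cap\Om\subset\ext U.
\]
Finally, let $\cL=\cL(E,F;\Om):=\cL^*(b_pE,b_pF;\Om)$.
\end{defn}

The families $\Gamma$ and $\cL$ are exactly those of \cite{JL}. We also refer to the sets $U$
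themselves as members of $\cL$ or $\cL^*$. The compact sets $\overline E\cap\overline\Om$ and
$\overline F\cap\overline\Om$ are disjoint, so a multiple of $\chi_\Om$ is admissible for $\Gamma$.
Thus $\Mod_p(\Gamma)<\infty$.

We treat the lower bound first.

\begin{proposition}\label{prop:lower}
If $\cL^*=\cL^*(E,F;\Om)$ has finite $q$-modulus, then
\[
1\le\Mod_q(\cL^*)^{1/q}\Mod_p(\Gamma)^{1/p}.
\]
\end{proposition}

\begin{proof}
Let $\sigma\in L^q(X)$ be admissible for $\cL^*$, and let $\rho\in L^p(X)$ be admissible for
$\Gamma$. Fix a Lipschitz function $\eta\colon X\to[-1,1]$ that equals $1$ near
$\overline E\cap\overline\Om$ and $-1$ near $\overline F\cap\overline\Om$. Given $\eps>0$, take $u$
and $G$ from Theorem \ref{thm:sobolev}(b) and (c). Since $\capa_p(G)<\eps$, there is
$w\colon X\to[0,1]$ with $w=1$ on $G$ and $\Vert w\Vert_{N^{1,p}(X)}<\eps$. Put
\[
v:=u+\eta w\quad\text{in }\Om.
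\]
By the Leibniz rule, $g_v\le\rho+g_w+\Lip(\eta)\,w$ almost everywhere in $\Om$.

Let $0<t<1$ and $x\in E\cap\Om$. Near $x$ we have $v=u+w$, which is at least $1$ on $G$ and at
least $u$ off $G$. Now $G$ is open, $u|_{\Om\setminus G}$ is continuous, and $u(x)=1$. So whether or
not $x\in G$, we have $v>t$ in a neighborhood of $x$. In the same way $v=u-w<t$ in a
neighborhood of each point of $F\cap\Om$. Therefore $\{v>t\}\in\cL^*$, and
Theorem \ref{thm:sobolev}(d) with H\"older's inequality gives
\[
1\le\int_0^1\int_\Om\sigma\,dP(\{v>t\},\cdot)\,dt\le\int_\Om\sigma g_v\,d\mu
\le\Vert\sigma\Vert_q\big(\Vert\rho\Vert_p+(1+\Lip(\eta))\,\eps\big).
\]
Let $\eps\to0$, and take the infimum over $\sigma$ and $\rho$.
\end{proof}

The upper bound rests on the fact that a curve passing from inside $U$ to outside $U$
must pick up a definite amount of the averaged perimeter.

\begin{lemma}\label{lem:crossing}
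Let $\nu=P(U,\Om\cap\cdot)$ be finite, and let $r>0$ and $R=3\lambda r$. Let $\gamma$ be a curve
with $\dist(|\gamma|,X\setminus\Om)\ge R$ whose endpoints $x_0,x_1$ satisfy
$B(x_0,r)\subset U$ and $B(x_1,r)\cap U=\emptyset$. Then
\[
\int_\gamma T_R^*\nu\,ds\ge\frac1C.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of $z\in|\gamma|$ with $\mu(B(z,r)\cap U)\ge\frac12\mu(B(z,r))$. Then $x_0\in S$
and $x_1\notin S$. As $|\gamma|$ is connected, there are $z\in S$ and $z'\in|\gamma|\setminus S$ with
$d(z,z')<r$. The ball $B:=B(z,2r)$ contains $B(z,r)$ and $B(z',r)$, and it lies in $B(z',4r)$. So both
$B\cap U$ and $B\setminus U$ have measure at least $\mu(B)/(2C_d^2)$. Since $\lambda B\subset\Om$,
Theorem \ref{thm:isop} yields
\[
\nu(\lambda B)\ge\frac{\mu(B)}{Cr}.
\]
For $x\in B(z,r)$ we have $\lambda B\subset B(x,R)$, and for $y\in\lambda B$ we have
$B(y,R)\subset3\lambda B$. Consequently
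\[
T_R^*\nu(x)\ge\frac{\nu(\lambda B)}{\mu(3\lambda B)}\ge\frac1{Cr}\qquad\text{for all }x\in B(z,r).
\]
The curve $\gamma$ passes through $z$ and has length at least $d(x_0,x_1)\ge r$. It therefore has
length at least $r$ inside $B(z,r)$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:upper}
If $\Mod_p(\Gamma)>0$, then $\Mod_q(\cL)^{1/q}\le C\Mod_p(\Gamma)^{-1/p}$.
\end{proposition}

\begin{proof}
We first pass to compact sets. Let $K_i:=\{x\in\Om:\dist(x,X\setminus\Om)\ge1/i\}$. By
Theorem \ref{thm:choquet} there are open sets $G_j\supset X\setminus b_pE$ with
$\capa_p(E\cap G_j)<1/j$. The compact sets
\[
E_i:=K_i\setminus(G_1\cap\dots\cap G_i)\subset b_pE\cap\Om
\]
increase with $i$ and cover $E\cap\Om$ up to a set of zero capacity. Define $F_i$ likewise, and let
$\Gamma_i$ be the family of curves in $K_i$ joining $E_i$ to $F_i$. By
Theorem \ref{thm:sobolev}(a), $\Mod_p(\Gamma\setminus\bigcup_i\Gamma_i)=0$. Hence
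$\Mod_p(\Gamma)\le\lim_i\Mod_p(\Gamma_i)$ by Lemma \ref{lem:increasing}, and it is enough to prove
\begin{equation}\label{eq:goal}
\Mod_q(\cL)^{1/q}\le C/m\qquad\text{whenever }m:=\Mod_p(\Gamma_i)^{1/p}>0.
\end{equation}

Fix such an $i$. The compact sets $E_i\subset\overline E$ and $F_i\subset\overline F$ are disjoint, so
$m<\infty$. Let $b$ be given by Lemma \ref{lem:HB} for $\Gamma_i$. For $r>0$ with
$R:=3\lambda r\le1/i$, let $\cL_r$ consist of those $U\in\cL$ for which
\[
P(U,\Om)<\infty,\qquad\dist(E_i,X\setminus U)\ge r,\qquad\dist(F_i,U)\ge r.
\]
Let $U\in\cL_r$ and $\nu=P(U,\Om\cap\cdot)$. By Lemma \ref{lem:crossing}, $CT_R^*\nu$ is admissible
for $\Gamma_i$. It belongs to $L^p(X)$, being bounded with bounded support: $\nu$ is finite, and
$\mu(B(y,R))$ is bounded away from zero for $y\in\Om$. By the choice of $b$ and \eqref{eq:adjoint},
\[
m\le C\int_Xb\;T_R^*\nu\,d\mu=C\int_XT_Rb\,d\nu.
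\]
Thus $Cm^{-1}T_Rb$ is admissible for $\cL_r$, and \eqref{eq:bounded} gives
$\Mod_q(\cL_r)^{1/q}\le C/m$.

For each $U\in\cL$, the sets $E_i$ and $F_i$ are compact subsets of $\inte U$ and $\ext U$,
respectively. So as $r\downarrow0$, the families $\cL_r$ increase to $\{U\in\cL:P(U,\Om)<\infty\}$.
The remaining members of $\cL$ have zero modulus, since $\eps\chi_\Om$ is admissible for them for
every $\eps>0$. Lemma \ref{lem:increasing} now gives \eqref{eq:goal}.
\end{proof}

The two propositions combine into the exact form of Theorem \ref{thm:duality}, which is the
statement proved in \cite{JL}.

\begin{theorem}\label{thm:main}
Let $\Om\subset X$ be nonempty, open and bounded. Let $E,F\subset X$ have disjoint closures, and
assume that $\capa_p(b_pE\setminus E)=\capa_p(b_pF\setminus F)=0$. Then either
$\Mod_q(\cL)=\infty$ and $\Mod_p(\Gamma)=0$, or
\[
1\le\Mod_q(\cL)^{1/q}\Mod_p(\Gamma)^{1/p}\le C.
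\]
\end{theorem}

\begin{proof}
If $\Mod_q(\cL)=\infty$, then Proposition \ref{prop:upper} forces $\Mod_p(\Gamma)=0$. Suppose
$\Mod_q(\cL)<\infty$. The sets $b_pE$ and $b_pF$ have disjoint closures. A curve joining them in $\Om$
either belongs to $\Gamma$ or meets $(b_pE\setminus E)\cup(b_pF\setminus F)$, so by
Theorem \ref{thm:sobolev}(a),
\[
\Mod_p(\Gamma(b_pE,b_pF;\Om))\le\Mod_p(\Gamma).
\]
Proposition \ref{prop:lower}, applied to $b_pE$ and $b_pF$, now gives the lower bound. In particular
$\Mod_p(\Gamma)>0$, and Proposition \ref{prop:upper} gives the upper bound.
\end{proof}

\section{Proof of Theorem \ref{thm:qc}}\label{sec:qc}

For a homeomorphism $f\colon X\to Y$ and $\cL=\cL(E,F;\Om)$, let $f\cL$ be the family of measures
$P(f(U),f(\Om)\cap\cdot)$, where $U\in\cL$ is a Borel set. Every measure in $\cL$ or $\cL^*$ comes
from a Borel set, because a measurable set $U$ agrees up to a null set with a Borel set lying
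between $\inte U$ and $U$.

By Theorem \ref{thm:HK}(c), the next result contains Theorem \ref{thm:qc}. Its proof is the
standard modulus argument of \cite{HK}, applied as in \cite{JL}.

\begin{theorem}\label{thm:qc in text}
Let $(Y,d_Y,\mu_Y)$ also satisfy the standing assumptions, and let it be linearly locally connected
with constant $C_0\ge1$. Assume that $\mu(B(x,r))\ge r^p/C_0$ for $x\in X$ and $0<r<\diam X$, and
that $\mu_Y(B(y,r))\le C_0r^p$ for $y\in Y$ and $r>0$. Let $f\colon X\to Y$ be a homeomorphism with
\[
\Mod_q(f\cL)\le C_0\Mod_q(\cL)
\]
whenever $\cL=\cL(E,F;\Om)$ for a bounded open set $\Om$ and disjoint compact sets $E,F\subset\Om$.
Then $f$ is quasiconformal, with a bound that depends only on $C_0$, $p$ and $X$.
\end{theorem}

\begin{proof}
In this proof $C$ may depend on $C_0$, $p$ and $X$. Fix $x\in X$ and a point $x'\ne x$. Let $r$ be so
small that $2r\le d(x,x')$ and $L:=L_f(x,r)\le d_Y(f(x),f(x'))$, and put $l:=l_f(x,r)>0$. We must
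show that $L/l\le C$, so we may assume $L>4C_0^2l$.

Choose $a,c\in X$ such that
\[
d(x,a)\le r\le d(x,c),\qquad d_Y(f(x),f(a))=L,\qquad d_Y(f(x),f(c))<2l.
\]
By linear local connectivity, $f(x)$ and $f(c)$ lie in a continuum $E'\subset B(f(x),2C_0l)$, while
$f(a)$ and $f(x')$ lie in a continuum $F'\subset Y\setminus B(f(x),L/C_0)$. The continua
$E:=f^{-1}(E')$ and $F:=f^{-1}(F')$ are disjoint, have diameter at least $r$, and satisfy
$\dist(E,F)\le r$. By Theorem \ref{thm:HK}(a) and Lemma \ref{lem:increasing}, there is a ball
$\Om\supset E\cup F$ with $\Mod_p(\Gamma(E,F;\Om))\ge c_0/2$. Proposition \ref{prop:upper} then gives
$\Mod_q(\cL)\le C$ for $\cL=\cL(E,F;\Om)$.

Since $b_pE\subset E$ and $b_pF\subset F$, the family $\cL^*(E',F';f(\Om))$ is contained in $f\cL$.
Its $q$-modulus is therefore at most $C$. The set $f(\Om)$ is bounded, as $\overline\Om$ is compact.
Proposition \ref{prop:lower} and Theorem \ref{thm:HK}(b), both applied in $Y$, yield
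\[
\frac1C\le\Mod_p(\Gamma(E',F';f(\Om)))\le C\Big(\log\frac{L}{2C_0^2l}\Big)^{1-p}.
\]
Hence $L/l\le C$.
\end{proof}

\begin{remark}
In Theorem 5.1 of the arXiv version of \cite{JL}, the local connectivity of $Y$ is not assumed but is
deduced from the upper mass bound. That deduction fails in general: for $p=2$, the cylinder
$\R\times\mathbb S^1$ satisfies the standing assumptions and the upper mass bound, yet the complement
of a large ball has two unbounded components. We have therefore kept linear local connectivity as a
hypothesis in Theorem \ref{thm:qc in text}, and make no claim without it. Theorems
\ref{thm:duality} and \ref{thm:qc} are not affected.
\end{remark}

\end{document}
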